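\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathrm L}
\newcommand{\hk}{\mathsf p}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\title{Semilinear elliptic inequalities and smooth\\ approximation of singular $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate by smooth spaces a compact $\RCD(K,N)$ space which is a weighted manifold outside a closed set $\Sigma$. Only the size of $\Sigma$ is restricted: nothing is assumed on tangent cones, topology or sectional curvature near it. If the space is noncollapsed, $N\ge3$ and $\Sigma$ is countable, it is a limit of complete weighted manifolds with Bakry--\'Emery curvature at least $K-o(1)$. When $K\le0$ it is also a pointed measured Gromov limit of closed Riemannian manifolds with $\Ric\ge K-o(1)$. For larger singular sets, and in the collapsed case, we obtain weighted approximations whose effective dimension is an explicit function of the codimension of $\Sigma$. In codimension four it can be taken negative.
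\end{abstract}

\tableofcontents

\section{Introduction}

Lower Ricci bounds can be expressed without a smooth structure in two ways: by the $\Gamma_2$ inequality of \textsc{Bakry--\'Emery} \cite{BE}, and by the entropy convexity of \textsc{Lott--Villani} and \textsc{Sturm} \cite{LV,St06}. For spaces with a quadratic Cheeger energy, \textsc{Ambrosio--Mondino--Savar\'e} \cite{AMS} and \textsc{Erbar--Kuwada--Sturm} \cite{EKS} proved that the two descriptions agree in finite dimension. The resulting class $\RCD(K,N)$ contains the limits of weighted manifolds satisfying the same bounds.

It is natural to ask whether the class contains anything else. If the dimension is kept fixed, it does. As observed by \textsc{De Philippis}, \textsc{Mondino} and \textsc{Topping}, the suspension of $\R\mathrm P^2$ is not a noncollapsed limit, because such limits are manifolds in dimension three \cite{ST}. If weights or additional collapsing dimensions are allowed, the question is open.

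The positive results known to us rely on a precise description of the space. Cone points can be resolved by explicit collapsing constructions, as in \cite{HNW,Zh}, and certain Grushin-type spaces are limits of warped products \cite{DHPW}. \textsc{Honda--Zhang} \cite{HZ} smooth the metric under a bound on the local covering geometry. In the opposite direction, \cite{HS,AS} give conditions under which a manifold with a singular set is an $\RCD$ space. However, even an isolated singularity need not have a model: its tangent cones may fail to be unique \cite{CN}, and infinitely many handles may accumulate at it \cite{Me}.

In this paper we give an approximation procedure which needs no model. We say that $(X,\sfd,\mm)$ is \emph{smooth outside} a closed set $\Sigma$ if $M:=X\setminus\Sigma$ is a smooth manifold of dimension $n\ge2$, carrying a smooth metric $g$ and a smooth function $f$ such that $\sfd$ locally coincides with $\sfd_g$ and $\mm=e^{-f}\vol_g$ on $M$. The weighted Ricci tensor of effective dimension $\nu$ is
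\begin{equation}\label{eq:ric}
\Ric_\nu:=\Ric_g+\nabla^2f-\frac{\mathrm df\otimes\mathrm df}{\nu-n},\qquad \Ric_\infty:=\Ric_g+\nabla^2 f .
\end{equation}
For $\nu<0$, a lower bound on $\Ric_\nu$ is the curvature-dimension condition in negative dimension \cite{Oh,Mi}. It is weaker than the same bound on $\Ric_\infty$, and $\Ric_\nu\to\Ric_\infty$ as $\nu\to-\infty$. Limits are understood in the pointed measured Gromov (pmG) sense of \cite{GMS}, with an arbitrary base point in $M$.

\begin{theorem}[Countable singular sets]\label{thm:A}
Let $(X,\sfd,\mathcal H^n)$ be a compact $\RCD(K,n)$ space, $n\ge3$, which is smooth outside a countable closed set.
\begin{enumerate}
\item[(i)] $X$ is a limit of complete smooth weighted $n$-manifolds with $\Ric_\infty\ge K-o(1)$.
\item[(ii)] If $K\le0$, then $X$ is a limit of closed Riemannian manifolds with $\Ric\ge K-o(1)$, endowed with constant multiples of their volume measures.
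\end{enumerate}
\end{theorem}

The same holds for sufficiently thin Cantor sets, see Definition~\ref{def:null}. For larger sets, call $\Sigma$ \emph{$q$-null} if its Hausdorff measure of codimension $q$ with respect to $\mm$ vanishes.

\begin{theorem}[Singular sets of codimension larger than two]\label{thm:B}
Let $(X,\sfd,\mm)$ be a compact $\RCD(K,N)$ space, $2<N<\infty$, which is smooth outside a closed $q$-null set. Let $\nu\in(-\infty,2)$ satisfy
\begin{equation}\label{eq:threshold}
q>N-\frac{(N-2)^2}{N-\nu}.
\end{equation}
Then $X$ is a limit of complete smooth weighted $n$-manifolds with $\Ric_\nu\ge K-o(1)$. If $K\le0$, these manifolds can be chosen closed.
\end{theorem}

For every $q>2$ some $\nu$ is admissible, and a negative $\nu$ is admissible as soon as $q>4-4/N$. When $\mm=\mathcal H^n$ and $N=n$, a compact set is $q$-null, for $q<n$, exactly when it is $\mathcal H^{n-q}$-negligible. This gives the following special case.

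\begin{corollary}[Noncollapsed spaces]\label{cor}
Let $(X,\sfd,\mathcal H^n)$ be a compact $\RCD(K,n)$ space, $n\ge3$, smooth outside a closed set of Hausdorff dimension at most $d$. The conclusions of Theorem~\ref{thm:B} hold for every $\nu<2$ with $d\,(n-\nu)<(n-2)^2$. In particular they hold for all $\nu\in(-\frac4{n-4},0)$ if $n>4$ and $d=n-4$, and for $\nu=1$ if $d=n-3$.
\end{corollary}

These results do not settle the general approximation problem. We assume that the regular part is smooth. For singular sets of positive dimension we control $\Ric_\nu$, but not $\Ric_\infty$. Finally, the approximating spaces have long ends, so the convergence is not in the Gromov--Hausdorff sense, and we obtain no bound on the dimensions in Theorem~\ref{thm:A}(ii).

The idea is to send $\Sigma$ to infinity by a time change, that is, by multiplying the metric tensor and the measure by the same function. The transformation rule for the curvature is due to \textsc{Sturm} \cite{St18}, see also \cite{HaSt}. \textsc{Carron--Mondello--Tewodrose} \cite{CMT} used it with bounded factors to turn Kato bounds into pointwise ones. Conformal completions are classical for scalar curvature \cite{LN,SY}, and have been used there to remove singular points \cite{LM}. As in \cite{AMS}, the dimension enters through the exponent of a nonlinear equation, which here is elliptic.

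Section~\ref{sec:heu} explains the exponents in a flat model. The proofs are divided into two parts.

\bigskip\centerline{\bf Part I}\smallskip

This part is analytic. Section~\ref{sec:prel} provides coverings of $\Sigma$ with a packing estimate at every scale. In Section~\ref{sec:super} we use them, together with the heat kernel, to solve $-\LL h\ge ah^p-b$ on $M$ by a function which blows up at a prescribed rate along every curve reaching $\Sigma$. The main tools are an interpolation argument of \textsc{Hedberg} \cite{He} and, at the critical exponent, the logarithmic profile of \textsc{Aviles} \cite{Av}. Section~\ref{sec:abs} treats the absorption equation $\LL v=\eta v^p$ by the test function method of \textsc{Baras--Pierre} \cite{BP}.

\bigskip\centerline{\bf Part II}\smallskip

Section~\ref{sec:tc} gives the curvature of a time change in the range of effective dimensions that we need. In Section~\ref{sec:complete} the function $h$ produces the complete approximations. In Section~\ref{sec:closed} the absorption equation is used to close them.

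\bigskip\centerline{\large\bf Main notation}\medskip
\begin{center}
\begin{tabular}{ll}
$\Sigma$, $M$, $n$ & singular set, its complement, dimension of $M$\\
$\LL$, $\hk_t$ & Laplacian and heat kernel of $X$\\
$\Ric_\nu$ & weighted Ricci tensor, \eqref{eq:ric}\\
$\kappa$, $p$, $p'$ & exponents attached to $N$ and $\nu$, \eqref{eq:kappa}\\
$\ell(r)$ & $1+\log(1/r)$, for $0<r\le1$\\
$g^w$, $\mm^w$ & time change by $w$, \eqref{eq:tc}
\end{tabular}
\end{center}

\section{Sending a singular set to infinity: a heuristic argument}\label{sec:heu}

Given $N>2$ and $\nu\in(-\infty,2)\cup\{\infty\}$, set
\begin{equation}\label{eq:kappa}
\kappa:=N-2-\frac{(N-2)^2}{N-\nu}\in(0,N-2],\qquad p:=1+\frac2\kappa,\qquad p':=\frac p{p-1}=\frac{\kappa+2}2,
\end{equation}
with $\kappa=N-2$ for $\nu=\infty$. Thus \eqref{eq:threshold} reads $q>\kappa+2$. For a smooth function $w>0$ we put
\begin{equation}\label{eq:tc}
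g^w:=w^{2/\kappa}g,\qquad \mm^w:=w^{2/\kappa}\mm .
\end{equation}
We shall see that if $\Ric_N\ge K$, then the new structure satisfies $\Ric_\nu\ge K'$ provided
\[
Kw-\kappa^{-1}\LL w\ge K'w^p .
\]
We want $K'$ close to $K$, and $w$ close to $1$ away from $\Sigma$ but so large near $\Sigma$ that $g^w$ is complete. If $w=1+\lambda h$ and $-\LL h\ge ah^p$, then $-\LL w\ge a\lambda^{1-p}(w-1)^p$. Decreasing $\lambda$ therefore improves the curvature in the region where $w$ is large.

Take $\Sigma=\R^{n-q}\subset\R^n$ and let $r$ be the distance from $\Sigma$. The function $h=r^{-\kappa}$ corresponds to the complete metric $r^{-2}g$, and
\[
-\Delta h=\kappa\,(q-2-\kappa)\,h^p .
\]
The sign is right exactly when $q>\kappa+2$. If $\nu=\infty$, $N=n$ and $\Sigma$ is a point, we are in the case of equality. A logarithmic correction restores the sign: $h=r^{2-n}\ell(r)^{-(n-2)/2}$ satisfies $-\Delta h\ge ah^p$ near the origin, and the length element $\mathrm dr/(r\sqrt{\ell(r)})$ is still not integrable.

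In a general space the distance from $\Sigma$ is of no use, since Laplacian comparison gives inequalities in the wrong direction. We will superpose heat kernels instead.

\part{Semilinear problems outside a small set}

\section{Preliminaries}\label{sec:prel}

\subsection{The metric measure setting}

Throughout, $(X,\sfd,\mm)$ is a compact $\RCD(K,N)$ space with full support and $2<N<\infty$. It is smooth outside a closed set $\Sigma$, which we may assume to be nonempty. The letter $C$ denotes positive constants depending only on $X$, $\Sigma$ and the exponents. We use the following known facts.

\begin{enumerate}
\item[(P1)] (Bishop--Gromov, \cite{St06}.) The measure $\mm$ is doubling, and $\mm(B_r(x))\ge C^{-1}r^N$ for $r\le1$.
\item[(P2)] (Gaussian bounds, \cite{JLZ}.) The heat kernel is symmetric and has unit mass. For $0<t\le1$,
\[
\frac{C^{-1}}{\mm(B_{\sqrt t}(x))}e^{-\sfd^2(x,y)/3t}\le\hk_t(x,y)\le\frac C{\mm(B_{\sqrt t}(x))}e^{-\sfd^2(x,y)/5t}.
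\]
\item[(P3)] (Cut-off functions, \cite[Lemma 3.1]{MN}.) For $x\in X$ and $r\le1$ there is a Lipschitz function $\chi_{x,r}\in D(\LL)$ with values in $[0,1]$, equal to $1$ on $B_r(x)$ and supported in $B_{2r}(x)$, such that $r|\nabla\chi_{x,r}|+r^2|\LL\chi_{x,r}|\le C$.
\item[(P4)] (Sobolev-to-Lipschitz property, \cite{AGS}.) A Sobolev function whose minimal weak gradient is at most $1$ has a $1$-Lipschitz representative.
\item[(P5)] (Bochner inequality, \cite{AMS,EKS}.) The space satisfies $\mathrm{BE}(K,N)$.
\end{enumerate}

On $M$ we have $\LL=\Delta_g-\langle\nabla f,\nabla\cdot\rangle$. Testing (P5) with functions in $C^\infty_c(M)$ gives the pointwise inequality $\Gamma_2(u)\ge K|\nabla u|^2+(\LL u)^2/N$. Hence $n\le N$ and
\begin{equation}\label{eq:ricN}
\Ric_N\ge Kg\qquad\text{on }M,
\end{equation}
with the usual convention that $\mathrm df=0$ and $\Ric_N=\Ric_g$ if $N=n$.

For $y\in\Sigma$ the function $(t,x)\mapsto\hk_t(x,y)$ solves a smooth parabolic equation in $M$. By (P1), (P2) and interior estimates, on each compact subset of $M$ all its derivatives are $O(e^{-c/t})$ for $t\in(0,1]$ and some $c>0$, uniformly in $y\in\Sigma$. The potentials defined below are therefore smooth in $M$ and can be differentiated term by term.

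\subsection{Null sets and coverings}

\begin{definition}[Null sets]\label{def:null}
Consider finite coverings of $\Sigma$ by balls $B_{r_i}(x_i)$ with $x_i\in\Sigma$ and $r_i\le1$. We say that $\Sigma$ is \emph{$q$-null} if $\sum_i\mm(B_{r_i}(x_i))\,r_i^{-q}$ can be made arbitrarily small. We say that it is \emph{logarithmically null} if $\sum_i\ell(r_i)^{-(1-2/N)}$ can be made arbitrarily small.
\end{definition}

From now on we fix $\nu$ and assume one of the following two conditions.
\begin{enumerate}
\item[(A)] $\nu\in(-\infty,2)$, and $\Sigma$ is $q$-null for some $q>\kappa+2$.
\item[(B)] $\nu=\infty$, the set $\Sigma$ is logarithmically null, and $\mm(B_r(x))\le Cr^N$ for $x\in\Sigma$, $r\le 1$.
\end{enumerate}
Condition (A) is the hypothesis of Theorem~\ref{thm:B}. Condition (B) holds in the setting of Theorem~\ref{thm:A}: countable compact sets are logarithmically null, and the volume bound is the Bishop inequality for noncollapsed spaces \cite{DPG}.

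Write $\mathsf a(x,r):=\mm(B_r(x))\,r^{-q}$ and $D:=2\max\{1,\operatorname{diam}X\}$.

\begin{lemma}[Coverings with a packing estimate]\label{le:cover}
Assume {\rm(A)}. For every $\delta\in(0,1)$ there is a finite covering of $\Sigma$ by balls $B_{r_i}(x_i)$, with $x_i\in\Sigma$ and dyadic radii $r_i\le\delta$, such that the numbers $a_i:=\mathsf a(x_i,r_i)$ satisfy $\sum_ia_i\le\delta$ and
\begin{equation}\label{eq:packing}
\sum_{i:\ r_i\le R,\ x_i\in B_R(x)}a_i\le C\,\mathsf a(x,R)\qquad\text{for every }x\in X,\ 0<R\le D.
\end{equation}
The constant $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Call $\sum a_i$ the cost of a covering. By (P1) there is $\delta'\in(0,\delta]$ such that $\mathsf a(x,r)>\delta'$ whenever $\delta<r\le1$. Since $\Sigma$ is $q$-null and $\mm$ is doubling, there is a covering with dyadic radii and cost at most $\delta'$. Let $r_0$ be its smallest radius, and let $\tau>0$ be the infimum of $\mathsf a(x,r)$ over $x\in X$ and $r\in[r_0,1]$.

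Among the finite coverings with centres in $\Sigma$ and dyadic radii in $[r_0,1]$, choose one whose cost is at most $\delta'$ and exceeds the infimum by at most $\tau$. Its radii are at most $\delta$.

For $R>1/6$, \eqref{eq:packing} follows from (P1), since the total cost is at most $1$. Let $R\le1/6$ and suppose that the sum in \eqref{eq:packing} contains an index $i_0$, so that $R\ge r_0$. All the balls in this sum lie in $B_{R'}(x_{i_0})$, where $R'$ is the dyadic number in $[3R,6R)$. Replacing them by this single ball gives an admissible covering. By almost minimality the sum is at most $\mathsf a(x_{i_0},R')+\tau\le2\,\mathsf a(x_{i_0},R')$, and this is at most $C\,\mathsf a(x,R)$ by doubling.
\end{proof}

\begin{lemma}[Second order cut-off functions for $\Sigma$]\label{le:cut}
There are Lipschitz functions $\xi_k\in D(\LL)$, $\xi_k\ge0$, each at least $1$ on a neighbourhood of $\Sigma$, whose supports shrink to $\Sigma$ and which satisfy
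\begin{equation}\label{eq:cap}
E_k:=\int_X\big(|\LL\xi_k|+|\nabla\xi_k|^2\big)^{p'}\dd\mm\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
In case (A), take the covering of Lemma~\ref{le:cover} and set $\xi:=\sum_i\chi_{x_i,r_i}$. By \eqref{eq:packing} with $R=3r$ and by doubling, the balls $B_{2r_i}(x_i)$ with a given radius $r_i=r\le1/2$ have bounded overlap. Summing geometric series we get $|\LL\xi|(y)+|\nabla\xi|^2(y)\le Cr(y)^{-2}$, where $r(y)$ is the least $r_i$ such that $y\in B_{2r_i}(x_i)$. Since $2p'=\kappa+2<q$,
\[
\int_X\big(|\LL\xi|+|\nabla\xi|^2\big)^{p'}\dd\mm\le C\sum_i\mm(B_{2r_i}(x_i))\,r_i^{-2p'}\le C\delta .
\]
It remains to let $\delta\downarrow0$.

In case (B) we have $p'=N/2>1$. Take a covering with $\sum_i\ell(r_i)^{2/N-1}\le\delta$; its radii tend to $0$ with $\delta$. Let $J_i$ be the integer part of $\frac12\log_2(1/r_i)$, and set
\[
\xi^i:=\frac1{J_i}\sum_{j=J_i+1}^{2J_i}\chi_{x_i,2^{-j}} .
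\]
This function equals $1$ on $B_{r_i}(x_i)$. Summing geometric series as before and using the upper volume bound, we obtain
\[
\int_X|\LL\xi^i|^{N/2}\dd\mm\le CJ_i^{1-N/2},\qquad\int_X|\nabla\xi^i|^N\dd\mm\le CJ_i^{1-N}.
\]
Thus $\|\LL\xi^i\|_{L^{N/2}}+\|\nabla\xi^i\|_{L^N}\le C\ell(r_i)^{2/N-1}$. For $\xi:=\sum_i\xi^i$ the same two norms are at most $C\delta$.
\end{proof}

\begin{lemma}[The regular part determines the space]\label{le:dist}
We have $\mm(\Sigma)=0$ and $\sfd_g=\sfd$ on $M\times M$. In particular $M$ is connected.
\end{lemma}

\begin{proof}
The first claim is immediate from (A) or (B). Curves in $M$ have the same length for $g$ and for $\sfd$, so $\sfd\le\sfd_g$. Fix $x\in M$, and let $u:=\min\{\sfd_g(x,\cdot),D\}$ on $M$. The functions $u\,(1-\xi_k)_+$ vanish near $\Sigma$, so they are Lipschitz on $X$, with weak gradient at most $1+D|\nabla\xi_k|$. They converge to $u$ in $L^2$, and $|\nabla\xi_k|\to0$ in $L^2$ by \eqref{eq:cap}. Hence $u$ is a Sobolev function with weak gradient at most $1$. By (P4) and the continuity of $u$ on $M$, we get $u\le\sfd(x,\cdot)<D$ on $M$, that is, $\sfd_g\le\sfd$.
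\end{proof}

\section{Supersolutions with a prescribed singular set}\label{sec:super}

\begin{theorem}[A supersolution which is infinitely long at $\Sigma$]\label{thm:h}
There are constants $a,b>0$ and a nonnegative function $h\in C^\infty(M)\cap L^p(X,\mm)$ such that
\begin{equation}\label{eq:h}
-\LL h\ge a\,h^p-b\qquad\text{in }M,
\end{equation}
and
\begin{equation}\label{eq:length}
\int_\gamma h^{1/\kappa}\dd s=\infty
\end{equation}
for every locally Lipschitz curve $\gamma:[0,1)\to M$ which converges to a point of $\Sigma$.
\end{theorem}

We treat the two cases separately. In both, to prove \eqref{eq:length} it is enough to bound the integral from below by a fixed positive constant on every tail of $\gamma$.

\subsection{The subcritical case}

\begin{proof}[Proof of Theorem~\ref{thm:h} under {\rm(A)}]
\emph{Step 1: infinitely many coverings.} Apply Lemma~\ref{le:cover} successively with parameters $\delta_1=1/2,\delta_2,\dots$. If $s_j$ is the smallest radius of the $j$-th covering, we require $\delta_{j+1}\le2^{-j-1}s_j^N$. Let $(x_i,r_i,a_i)$ now enumerate the balls of all these coverings, so that $\sum_ia_i\le1$.

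The whole family still satisfies \eqref{eq:packing}. This is clear for $R\ge1$. For $R<1$, let $j$ be the first index with $s_j\le R$. Earlier coverings do not contribute, and the $j$-th one contributes at most $C\,\mathsf a(x,R)$. The later ones have total cost at most $s_j^N\le R^N\le C\,\mathsf a(x,R)$, by (P1).

For $0<t\le1$ define
\[
H_t(x):=\sum_{i:\ r_i^2\le t}a_i\,\hk_t(x,x_i).
\]
Split the sum according to the least $k\ge0$ with $\sfd(x,x_i)<2^k\sqrt t$. Only indices with $2^k\sqrt t\le D$ occur. By (P2), \eqref{eq:packing} and doubling,
\begin{equation}\label{eq:Ht}
H_t(x)\le C\sum_{k\ge0}e^{-4^k/20}\,\frac{\mm(B_{2^k\sqrt t}(x))}{\mm(B_{\sqrt t}(x))}\,t^{-q/2}\le C\,t^{-q/2}.
\end{equation}

\emph{Step 2: the differential inequality.} Let $\alpha:=(q-\kappa-2)/2>0$ and
\[
h:=\int_0^1t^\alpha H_t\dd t,\qquad I:=\int_0^1t^{\alpha-1}H_t\dd t .
\]
In $M$, the heat equation and an integration by parts give
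\[
-\LL\int_{r_i^2}^1t^\alpha\hk_t(\cdot,x_i)\dd t=\alpha\int_{r_i^2}^1t^{\alpha-1}\hk_t(\cdot,x_i)\dd t+r_i^{2\alpha}\hk_{r_i^2}(\cdot,x_i)-\hk_1(\cdot,x_i).
\]
Multiplying by $a_i$ and summing, we find $-\LL h\ge\alpha I-C$.

On the other hand $\alpha+1-q/2=-\kappa/2$, so \eqref{eq:Ht} yields, for every $\tau>0$,
\[
h\le\tau I+C\int_\tau^\infty t^{\alpha-q/2}\dd t\le\tau I+C\tau^{-\kappa/2}.
\]
At a given point of $M$ choose $\tau=I^{-2/(\kappa+2)}$. This gives $h^p\le CI$, and \eqref{eq:h} follows. Moreover $\int_XI\dd\mm\le\alpha^{-1}\sum_ia_i$, so $h\in L^p$.

\emph{Step 3: lengths.} If $\sfd(x,x_i)\le2r_i$, the lower Gaussian bound and doubling give
\[
h(x)\ge a_i\int_{r_i^2}^{2r_i^2}t^\alpha\hk_t(x_i,x)\dd t\ge C^{-1}r_i^{2\alpha+2-q}=C^{-1}r_i^{-\kappa}.
\]
Let $\gamma$ converge to $z\in\Sigma$. The point $z$ belongs to balls $B_{r_i}(x_i)$ of arbitrarily small radius. Any given tail of $\gamma$ therefore crosses one of the annuli $\{r_i\le\sfd(\cdot,x_i)\le2r_i\}$. The crossing contributes at least $C^{-1}$ to the integral in \eqref{eq:length}.
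\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{thm:h} under {\rm(B)}]
Now $\kappa=N-2$ and $p=N/(N-2)$. Set $\beta:=(N-2)/2$, so that $\beta p=\beta+1$.

\emph{Step 1: one pole.} For $y\in\Sigma$ let
\[
h_y:=\int_0^1\ell(t)^{-\beta}\,\hk_t(y,\cdot)\dd t,\qquad I_y:=\beta\int_0^1t^{-1}\ell(t)^{-\beta-1}\,\hk_t(y,\cdot)\dd t .
\]
An integration by parts gives $-\LL h_y=I_y-\hk_1(y,\cdot)$ in $M$. Also $\int_XI_y\dd\mm=1$.

Write $\rho=\sfd(y,\cdot)$. By (P1) and (B), $\mm(B_{\sqrt t}(y))$ is comparable to $t^{N/2}$. For $0<\rho\le1/2$, integration over $t\in[\rho^2,2\rho^2]$ shows that
\begin{equation}\label{eq:lower}
h_y\ge C^{-1}\rho^{2-N}\ell(\rho)^{-\beta},\qquad I_y\ge C^{-1}\rho^{-N}\ell(\rho)^{-\beta-1}.
\end{equation}
Splitting the integral at $t=\rho$ gives the matching upper bound
\[
h_y\le C\ell(\rho)^{-\beta}\int_0^\infty t^{-N/2}e^{-\rho^2/5t}\dd t+C\int_\rho^1t^{-N/2}\dd t\le C\rho^{2-N}\ell(\rho)^{-\beta}.
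\]
For $\rho\ge1/2$ we have $h_y\le C$. Since $\beta p=\beta+1$, it follows that $h_y^p\le C(1+I_y)$. Hence, with constants independent of $y$,
\begin{equation}\label{eq:onepole}
-\LL h_y\ge a\,h_y^p-b\quad\text{in }M,\qquad\int_Xh_y^p\dd\mm\le C .
\end{equation}

\emph{Step 2: superposition.} Because $\beta\ge1-2/N$, for every $j\ge1$ there is a finite covering of $\Sigma$, centred in $\Sigma$, with $\sum\ell(r_i)^{-\beta}\le2^{-j}$. Enumerate the balls of all these coverings and set
\[
a_i:=\ell(r_i)^{-\beta},\qquad h:=\sum_ia_ih_{x_i}.
\]
As $\sum_ia_i\le1$, Jensen's inequality gives $h^p\le\sum_ia_ih_{x_i}^p$. Thus \eqref{eq:h} and $h\in L^p$ follow from \eqref{eq:onepole}.

\emph{Step 3: lengths.} If $r_i\le1/4$ and $\rho=\sfd(x_i,\cdot)\in[r_i,\sqrt{r_i}]$, then \eqref{eq:lower} gives
\[
h^{1/\kappa}\ge C^{-1}\ell(r_i)^{-1/2}\rho^{-1}\ell(\rho)^{-1/2}\ge\frac1{C\,\ell(r_i)\,\rho}.
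\]
A curve crossing this annulus therefore contributes at least $\log(1/r_i)/(2C\ell(r_i))$ to the integral, and this quantity is bounded below by a positive constant. As before, every tail of a curve converging to a point of $\Sigma$ crosses one of these annuli.
\end{proof}

\section{The equation with absorption}\label{sec:abs}

Let $\xi_k$ be as in Lemma~\ref{le:cut}. The closure of $\{\xi_k<1\}$ is a compact subset of $M$. Choose a connected smooth domain $\Omega_k\Subset M$ containing it. Every compact subset of $M$ lies in $\Omega_k$ for large $k$, and $\partial\Omega_k\ne\emptyset$ because $M$ is connected and noncompact.

For $\eta,T>0$ consider the Dirichlet problem
\begin{equation}\label{eq:dir}
\LL v=\eta\,v^p\quad\text{in }\Omega_k,\qquad v=T\quad\text{on }\partial\Omega_k .
\end{equation}
The constants $0$ and $T$ are a subsolution and a supersolution, so there is a solution $v_{k,T}\in C^2(\overline\Omega_k)$ with values in $[0,T]$. It is positive by the strong maximum principle, and therefore smooth in $\Omega_k$.

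\begin{proposition}[The boundary values are not felt]\label{prop:abs}
For fixed $\eta>0$ and every compact set $A\subset M$,
\[
\lim_{k\to\infty}\ \sup_{T>0}\ \max_Av_{k,T}=0 .
\]
\end{proposition}

\begin{proof}
Let $\Theta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Set $\zeta:=\Theta(\xi_k)$, which has compact support in $\Omega_k$, and $m:=2p'>2$. Note that $(m-2)p=m$. For $v=v_{k,T}$, the chain rule and H\"older's inequality give
\begin{align*}
\eta\int v^p\zeta^m\dd\mm=\int v\,\LL(\zeta^m)\dd\mm
&\le C\int v\,\zeta^{m-2}\big(|\LL\xi_k|+|\nabla\xi_k|^2\big)\dd\mm\\
&\le C\Big(\int v^p\zeta^m\dd\mm\Big)^{1/p}E_k^{1/p'}.
\end{align*}
Hence $\int v^p\zeta^m\dd\mm\le C\eta^{-p'}E_k$, which tends to $0$ independently of $T$. For large $k$ we have $\zeta=1$ on a fixed neighbourhood of $A$. Since $v\ge0$ and $\LL v\ge0$, the local maximum principle on the smooth manifold $M$ concludes the proof.
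\end{proof}

\part{Time changes and approximation}

\section{The curvature of a time change}\label{sec:tc}

We write $\Ric^w_\nu$ for the tensor \eqref{eq:ric} of the structure $(g^w,\mm^w)$ in \eqref{eq:tc}. The next lemma is the formula of \cite{St18}. We include the computation to cover the range $\nu<2$.

\begin{lemma}[Transformation rule]\label{le:tc}
Let $(g,e^{-f}\vol_g)$ be a smooth weighted structure of dimension $n\ge2$, let $w>0$ be smooth, and set $\phi:=\kappa^{-1}\log w$. For a tangent vector $V$ put $x:=\mathrm d\phi(V)$ and $y:=\mathrm df(V)$. Then
\begin{equation}\label{eq:exact}
\Ric^w_\nu(V,V)=\Ric_\infty(V,V)-(\LL\phi)|V|_g^2-(n-2)x^2-2xy-\frac{(y+(n-2)x)^2}{\nu-n},
\end{equation}
where the last term is absent if $\nu=\infty$. At points where $\Ric_N\ge Kg$, with $N\ge n$, we have
\begin{equation}\label{eq:bound}
\Ric_\nu^w\ge w^{-p}\big(Kw-\kappa^{-1}\LL w\big)\,g^w .
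\end{equation}
\end{lemma}

\begin{proof}
We have $g^w=e^{2\phi}g$ and $\mm^w=e^{-\tilde f}\vol_{g^w}$ with $\tilde f=f+(n-2)\phi$. The standard conformal formulas are
\begin{align*}
\Ric_{g^w}&=\Ric_g-(n-2)(\nabla^2\phi-\mathrm d\phi\otimes\mathrm d\phi)-\big(\Delta_g\phi+(n-2)|\nabla\phi|^2\big)g,\\
\nabla^2_{g^w}\tilde f&=\nabla^2\tilde f-\mathrm d\phi\otimes\mathrm d\tilde f-\mathrm d\tilde f\otimes\mathrm d\phi+\langle\nabla\phi,\nabla\tilde f\rangle g .
\end{align*}
The Hessian of $\phi$ cancels in their sum, and \eqref{eq:exact} follows.

Put $z:=y+(n-2)x$. If $N>n$, then \eqref{eq:exact} can be written as
\[
\Ric_\nu^w(V,V)=\Ric_N(V,V)-(\LL\phi)|V|_g^2-(N-2)x^2+\frac{((N-2)x-z)^2}{N-n}+\frac{z^2}{n-\nu}.
\]
For $\nu<2\le n$, the Cauchy--Schwarz inequality bounds the sum of the last two terms from below by $(N-2)^2x^2/(N-\nu)$. For $\nu=\infty$ their sum is nonnegative. In both cases
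\[
\Ric_\nu^w(V,V)\ge\Ric_N(V,V)-(\LL\phi)|V|_g^2-\kappa x^2 .
\]
If $N=n$, then $y=0$ and \eqref{eq:exact} gives the same formula with equality. To conclude, use $x^2\le|\nabla\phi|^2|V|_g^2$, the identity $\LL\phi+\kappa|\nabla\phi|^2=\LL w/(\kappa w)$, and $g=w^{1-p}g^w$.
\end{proof}

\section{Approximation by complete manifolds}\label{sec:complete}

Recall from \cite{GMS} that pointed metric measure spaces converge in the pmG sense if they embed isometrically in one complete separable metric space so that the base points converge, and the measures converge against bounded continuous functions with bounded support. This convergence is metrizable, and it is implied by pointed measured Gromov--Hausdorff convergence. Fix a base point $o\in M$.

Let $h$ be given by Theorem~\ref{thm:h}. For $\lambda\in(0,1]$ let $(g_\lambda,\mm_\lambda)$ be the time change of $M$ by $1+\lambda h$, and let $\sfd_\lambda$ be its distance.

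\begin{theorem}[Complete approximations]\label{thm:complete}
Assume {\rm(A)} or {\rm(B)}.
\begin{enumerate}
\item[(i)] Each $(M,g_\lambda)$ is complete, and $\mm_\lambda(M)<\infty$.
\item[(ii)] For every $\eps>0$, the structure $(g_\lambda,\mm_\lambda)$ satisfies $\Ric_\nu\ge K-\eps$ if $\lambda$ is small enough.
\item[(iii)] As $\lambda\downarrow0$, we have $g_\lambda\to g$ locally smoothly on $M$, $\sfd_\lambda\to\sfd$ locally uniformly on $M\times M$, and $\mm_\lambda\to\mm$ in total variation. Moreover $(M,\sfd_\lambda,\mm_\lambda,o)\to(X,\sfd,\mm,o)$ in the pmG sense.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Consider a curve which leaves every compact subset of $M$. If its $g$-length is infinite, so is its $g_\lambda$-length. Otherwise it converges in $X$ to a point of $\Sigma$, and its $g_\lambda$-length is infinite by \eqref{eq:length}. The density of $\mm_\lambda$ is $(1+\lambda h)^{p-1}\le(1+h)^p$, which is integrable.

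(ii) The function $s\mapsto(K-\eps)(1+s)^p-K(1+s)$ equals $-\eps$ at $s=0$ and is $O(s^p)$ at infinity. It is therefore at most $C_\eps s^p-\eps/2$ on $[0,\infty)$, for some constant $C_\eps$. With $s=\lambda h$ and $w=1+s$, inequality \eqref{eq:h} gives
\[
-\kappa^{-1}\LL w\ge\kappa^{-1}\big(a\lambda^{1-p}s^p-\lambda b\big)\ge C_\eps s^p-\eps/2
\]
for small $\lambda$. Hence $Kw-\kappa^{-1}\LL w\ge(K-\eps)w^p$, and we conclude by \eqref{eq:ricN} and \eqref{eq:bound}.

(iii) The convergence of the metric tensors is clear, and that of the measures follows by dominated convergence. The distances $\sfd_\lambda$ decrease pointwise to $\sfd_g$, which equals $\sfd$ by Lemma~\ref{le:dist}. By Dini's theorem the convergence is locally uniform.

Given $\lambda_j\downarrow0$, we can therefore find compact sets $A_j\subset M$ containing $o$, and positive numbers $\tau_j\to0$, such that $\mm(X\setminus A_j)\to0$ and $\sfd\le\sfd_{\lambda_j}\le\sfd+\tau_j$ on $A_j\times A_j$. Attach a copy of $(M,\sfd_{\lambda_j})$ to $X$, declaring the distance between a point $x$ of this copy and $y\in X$ to be
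\[
\inf_{z\in A_j}\big\{\sfd_{\lambda_j}(x,z)+\tau_j+\sfd(z,y)\big\}.
\]
Distances between different copies are measured through $X$. All the spaces embed isometrically in the completion of this union, and the two copies of each $z\in A_j$ are at distance $\tau_j$. Convergence in total variation then gives weak convergence of the measures.
\end{proof}

This proves Theorem~\ref{thm:A}(i) and the first assertion of Theorem~\ref{thm:B}.

\section{Approximation by closed manifolds}\label{sec:closed}

We have no information on the sectional curvature of the ends of $(M,g_\lambda)$, so we do not look for a convex hypersurface along which to cut. We use \eqref{eq:dir} to enlarge a fixed far region so much that the curvature of an arbitrary closing becomes negligible.

\begin{theorem}[Closed approximations]\label{thm:closed}
Assume {\rm(A)} or {\rm(B)}, and let $K\le0$. Then $(X,\sfd,\mm,o)$ is a pmG limit of closed connected smooth weighted $n$-manifolds with $\Ric_\nu\ge K-o(1)$. Under {\rm(B)} it is also a pmG limit of closed Riemannian manifolds with $\Ric\ge K-o(1)$, endowed with constant multiples of their volume measures.
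\end{theorem}

\begin{proof}
Fix $\eps>0$, and fix $\lambda\in(0,1]$ and $\eta>0$ with $\lambda b+2^p\eta\le\kappa\eps$. We show that $(M,\sfd_\lambda,\mm_\lambda,o)$ is a limit of closed weighted manifolds with $\Ric_\nu\ge K-\eps$. The first assertion then follows from Theorem~\ref{thm:complete}(iii) by a diagonal argument.

\emph{Step 1: the construction.} Let $\Omega_k$ be as in Section~\ref{sec:abs}. Let $P_k$ be the double of a connected smooth compact domain of $M$ which contains $\overline\Omega_k$ in its interior. Extend $g$, $f$ and $h\ge0$ smoothly, in any way, from a neighbourhood of $\overline\Omega_k$ to $P_k$.

For $T>0$ let $\vartheta:[0,\infty)\to[0,\infty)$ be smooth, concave and nondecreasing, with $\vartheta(s)=s$ for $s\le T/4$ and $\vartheta$ constant on $[T/2,\infty)$. With $v=v_{k,T}$, define
\[
\tilde v:=\begin{cases}\vartheta(v)&\text{in }\Omega_k,\\ \vartheta(T)&\text{in }P_k\setminus\Omega_k,\end{cases}
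\qquad w:=1+\lambda h+\tilde v .
\]
Since $v>T/2$ near $\partial\Omega_k$, the function $w$ is smooth on $P_k$.

\emph{Step 2: the curvature bound.} We have $0\le\vartheta'\le1$, and $v\le2\tilde v$ wherever $\vartheta'(v)\ne0$. Thus, in $\Omega_k$,
\[
\LL\tilde v\le\vartheta'(v)\,\eta\,v^p\le2^p\eta\,\tilde v^p,
\qquad\text{and so}\qquad
\LL w\le(\lambda b+2^p\eta)\,w^p\le\kappa\eps\,w^p .
\]
As $K\le0$ and $w\ge1$, inequality \eqref{eq:bound} gives $\Ric^w_\nu\ge(K-\eps)g^w$ in $\Omega_k$.

On $P_k\setminus\Omega_k$ we have $w=1+\vartheta(T)+\lambda h\ge T/4$. For fixed $k$, the first two derivatives of $\log w$ tend to zero uniformly on this set as $T\to\infty$. By \eqref{eq:exact} there is a constant $C_k$, independent of $T\ge1$, such that
\[
\Ric^w_\nu\ge-C_k\,g\ge-C_k(T/4)^{-2/\kappa}g^w\qquad\text{on }P_k\setminus\Omega_k .
\]
Choose $T=T_k$ so large that the last coefficient is at least $-\eps$, and denote the resulting function by $w_k$. Then $\Ric^{w_k}_\nu\ge(K-\eps)g^{w_k}$ on all of $P_k$.

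\emph{Step 3: convergence.} By Proposition~\ref{prop:abs}, $w_k\to1+\lambda h$ uniformly on compact subsets of $M$, however large the $T_k$ are. Given $R>0$, the closed $\sfd_\lambda$-ball $B$ with centre $o$ and radius $3R$ is compact, by completeness. It therefore lies in $\Omega_k$ for large $k$. Since $g^{w_k}\ge g_\lambda$ on $B$, every curve in $P_k$ which starts at $o$ and leaves $B$ has length at least $3R$. So the ball of radius $R$ about $o$ in $P_k$ is contained in $B$, together with all minimizing geodesics between its points. On $B$ the metric tensors and the densities converge uniformly. This is pointed measured Gromov--Hausdorff convergence of $(P_k,g^{w_k},\mm^{w_k},o)$ to $(M,g_\lambda,\mm_\lambda,o)$.

\emph{Step 4: removing the weight under {\rm(B)}.} We use the warped products of \cite{Lo}. Let $(P,\bar g,e^{-\bar f}\vol_{\bar g})$ be closed with $\Ric_\infty\ge K-\eps$. On $P\times S^m$, $m\ge2$, consider the metric
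\[
\bar g+\delta^2e^{-2\bar f/m}g_{S^m}.
\]
Its Ricci tensor has no mixed components. On horizontal vectors it equals $\Ric_\infty-m^{-1}\mathrm d\bar f\otimes\mathrm d\bar f$. On unit vertical vectors it equals
\[
(m-1)\delta^{-2}e^{2\bar f/m}+m^{-1}\big(\Delta_{\bar g}\bar f-|\nabla\bar f|^2\big).
\]
Taking first $m$ large and then $\delta$ small, we obtain $\Ric\ge K-2\eps$. The volume measure projects to a constant multiple of $e^{-\bar f}\vol_{\bar g}$, and the fibres shrink to points as $\delta\downarrow0$. After multiplying the measures by constants, these manifolds converge to $(P,\bar g,e^{-\bar f}\vol_{\bar g})$. A further diagonal argument completes the proof.
\end{proof}

This proves Theorem~\ref{thm:A}(ii) and the last assertion of Theorem~\ref{thm:B}.

\begin{thebibliography}{99}\small

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli, and G.~Savar\'e}, {\em Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J., 163 (2014).

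\bibitem{AMS} {\sc L.~Ambrosio, A.~Mondino, and G.~Savar\'e}, {\em Nonlinear diffusion equations and curvature conditions in metric measure spaces}, Mem. Amer. Math. Soc., 262 (2019).

\bibitem{AS} {\sc G.~Antonelli and G.~Sz\'ekelyhidi}, {\em Removability of non-isolated singularities for Einstein metrics and RCD spaces}, arXiv:2609.01464.

\bibitem{Av} {\sc P.~Aviles}, {\em Local behavior of solutions of some elliptic equations}, Comm. Math. Phys., 108 (1987).

\bibitem{BE} {\sc D.~Bakry and M.~\'Emery}, {\em Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Springer, 1985.

\bibitem{BP} {\sc P.~Baras and M.~Pierre}, {\em Singularit\'es \'eliminables pour des \'equations semi-lin\'eaires}, Ann. Inst. Fourier, 34 (1984).

\bibitem{CMT} {\sc G.~Carron, I.~Mondello, and D.~Tewodrose}, {\em Kato meets Bakry--\'Emery}, preprint, 2023.

\bibitem{CN} {\sc T.~H. Colding and A.~Naber}, {\em Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal., 23 (2013).

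\bibitem{DHPW} {\sc X.~Dai, S.~Honda, J.~Pan, and G.~Wei}, {\em Singular Weyl's law with Ricci curvature bounded below}, Trans. Amer. Math. Soc. Ser. B, 10 (2023).

\bibitem{DPG} {\sc G.~De~Philippis and N.~Gigli}, {\em Non-collapsed spaces with Ricci curvature bounded from below}, J. \'Ec. polytech. Math., 5 (2018).

\bibitem{EKS} {\sc M.~Erbar, K.~Kuwada, and K.-T. Sturm}, {\em On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math., 201 (2015).

\bibitem{GMS} {\sc N.~Gigli, A.~Mondino, and G.~Savar\'e}, {\em Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc., 111 (2015).

\bibitem{HaSt} {\sc B.-X. Han and K.-T. Sturm}, {\em Curvature-dimension conditions under time change}, Ann. Mat. Pura Appl., 201 (2022).

\bibitem{He} {\sc L.~I. Hedberg}, {\em On certain convolution inequalities}, Proc. Amer. Math. Soc., 36 (1972).

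\bibitem{HS} {\sc S.~Honda and S.~Sun}, {\em From almost smooth spaces to RCD spaces}, arXiv:2502.20998.

\bibitem{HZ} {\sc S.~Honda and R.~Zhang}, {\em Regularity and structure of spaces with synthetic Ricci bounds and positive injectivity radius}, arXiv:2608.16021.

\bibitem{HNW} {\sc E.~Hupp, A.~Naber, and K.-H. Wang}, {\em Lower Ricci curvature and nonexistence of manifold structure}, Geom. Topol., 29 (2025).

\bibitem{JLZ} {\sc R.~Jiang, H.~Li, and H.~Zhang}, {\em Heat kernel bounds on metric measure spaces and some applications}, Potential Anal., 44 (2016).

\bibitem{LM} {\sc C.~Li and C.~Mantoulidis}, {\em Positive scalar curvature with skeleton singularities}, Math. Ann., 374 (2019).

\bibitem{LN} {\sc C.~Loewner and L.~Nirenberg}, {\em Partial differential equations invariant under conformal or projective transformations}, in Contributions to Analysis, Academic Press, 1974.

\bibitem{Lo} {\sc J.~Lott}, {\em Some geometric properties of the Bakry--\'Emery--Ricci tensor}, Comment. Math. Helv., 78 (2003).

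\bibitem{LV} {\sc J.~Lott and C.~Villani}, {\em Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math., 169 (2009).

\bibitem{Me} {\sc X.~Menguy}, {\em Noncollapsing examples with positive Ricci curvature and infinite topological type}, Geom. Funct. Anal., 10 (2000).

\bibitem{Mi} {\sc E.~Milman}, {\em Beyond traditional curvature-dimension I: new model spaces for isoperimetric and concentration inequalities in negative dimension}, Trans. Amer. Math. Soc., 369 (2017).

\bibitem{MN} {\sc A.~Mondino and A.~Naber}, {\em Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc., 21 (2019).

\bibitem{Oh} {\sc S.~Ohta}, {\em $(K,N)$-convexity and the curvature-dimension condition for negative $N$}, J. Geom. Anal., 26 (2016).

\bibitem{SY} {\sc R.~Schoen and S.-T. Yau}, {\em Conformally flat manifolds, Kleinian groups and scalar curvature}, Invent. Math., 92 (1988).

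\bibitem{ST} {\sc M.~Simon and P.~M. Topping}, {\em Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol., 25 (2021).

\bibitem{St06} {\sc K.-T. Sturm}, {\em On the geometry of metric measure spaces I, II}, Acta Math., 196 (2006).

\bibitem{St18} {\sc K.-T. Sturm}, {\em Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal., 275 (2018).

\bibitem{Zh} {\sc S.~Zhou}, {\em Examples of Ricci limit spaces with infinite bubbles}, arXiv:2611.33884.

\end{thebibliography}
\end{document}
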